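\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{main theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cd}[1]{{\rm cd}(#1)}
\newcommand{\dl}{{\rm dl}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\pp}{{\bf p}}

\begin{document}

\begin{center}
\huge
Chains of character degrees bound the derived length above the Fitting subgroup
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\noindent{\small Abstract.}
{\small Let $N$ be a solvable normal subgroup of a finite group $G$, and let $\ell$ be the length of a longest divisibility chain of character degrees of $G$. We prove that $N/\F(N)$ has derived length at most $(5+o(1))\log_9 \ell$, and that the constant $5$ is best possible. We also show that solvable groups with $\ell = 3$ can have arbitrarily large derived length.}

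\section{Introduction}

Every group considered here is finite. We write $\cd G$ for the set of degrees of the irreducible characters of $G$. If $N$ is normal in $G$, then $\cd{G \mid N}$ consists of the degrees of those irreducible characters whose kernels do not contain $N$. A {\it chain} of length $\ell$ is a list of $\ell$ distinct positive integers, each dividing the next. Let $\ell(G)$ and $\ell(G \mid N)$ be the greatest lengths of chains in $\cd G$ and in $\cd{G \mid N}$.

Much of the structure of a solvable group can be read from the divisibility relations among its degrees. For instance, Lewis and Meng \cite{LM} showed that a solvable group whose degree graph is a square is a direct product. Lewis, Moret\'o and Wolf \cite{LMW} studied the solvable groups in which no degree other than $1$ divides another, that is, those with $\ell(G) \le 2$, and proved that their derived length $\dl(G)$ is at most $3$.

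For solvable groups in general, it is conjectured that $\dl(G)$ is bounded by a logarithmic function of $|\cd G|$; see \cite[Section 4]{Mo}. The strongest general result in this direction is due to Keller \cite{K1,K2,K3}, who proved that
$$\dl(G/\F(G)) \le 24 \log_2 |\cd G| + 364.$$
One may ask whether the size of $\cd G$ is really what matters here, what the true rate of growth is, and whether $G$ itself needs to be solvable. Our theorem answers these questions in terms of a single chain of degrees.

\begin{main theorem}
There is a constant $c$ with the following property. Let $N \ne 1$ be a solvable normal subgroup of a group $G$, and let $\ell = \ell(G \mid N)$. Then
$$\dl(N/\F(N)) \le 5 \log_9 \ell + 3 \log_2 \log_2 (2\ell) + c.$$
\end{main theorem}

Note that $5\log_9 \ell \le 1.58 \log_2 \ell$. Thus, the case $N = G$ gives a new proof of Keller's logarithmic bound, with $1.58$ in place of $24$ and with $\ell(G)$ in place of $|\cd G|$. We have not made the additive constant explicit. As far as we know, even the resulting bound for the Fitting height is new. Isaacs and Knutson \cite[Corollary 4.4]{IK} bounded the Fitting height of $N$ by $|\cd{G \mid N}|$, and for solvable $G$, a bound that is linear in $\ell(G)$ follows from the large orbit theorem of Moret\'o and Wolf \cite{MoW}.

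The coefficient in the Main Theorem cannot be lowered, and the Fitting subgroup cannot be dropped.

\begin{theorem} \label{examples}
Let $d$ be a positive integer.
\begin{enumerate}
\item There is a solvable group $G$ with $\ell(G) \le 9^d$ and $\dl(G/\F(G)) = 5d$.
\item There is a solvable group $G$ with $\ell(G) = 3$ and $\dl(G) \ge d$.
\end{enumerate}
\end{theorem}

Hence, the largest value of $\dl(G/\F(G))$ over the solvable groups with $\ell(G) \le \ell$ is asymptotic to $5 \log_9 \ell$, while the bound on $\dl(G)$ in \cite{LMW} has no analogue for any $\ell \ge 3$. We do not settle the logarithmic conjecture itself, and our results say nothing about it for $p$-groups.

The Main Theorem comes from a statement about orbits. If a group $H$ acts on a finite module $V \ne 0$, let $h(H,V)$ be the largest integer $h$ for which there are nonzero vectors $v_1, \dots, v_h$ with $\C_H(v_1) > \dots > \C_H(v_h)$. The sizes of the orbits of these vectors form a chain.

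\begin{theorem} \label{orbits}
Let $V \ne 0$ be a finite $H$-module, possibly of mixed characteristic, and let $h = h(H,V)$. If $R$ is a solvable normal subgroup of $H$ that acts faithfully and completely reducibly on $V$, then
$$\dl(R) \le 5 \log_9 h + 3 \log_2 \log_2 (2h) + c,$$
where $c$ is an absolute constant.
\end{theorem}

The proof has three parts. In Section \ref{sets}, we find long sequences of subsets with nested stabilizers in permutation groups. In Section \ref{class two}, we construct vectors with nested stabilizers, and use them to bound the normal subgroups of nilpotence class at most $2$ in terms of $h$. In Section \ref{derived}, we show that these bounds force a suitable term of the derived series to be a product of powerful $p$-groups of very small derived length. Theorem \ref{examples} is proved in Section \ref{last}. We use neither Keller's theorem nor the classification of finite simple groups.

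\section{Nested sets} \label{sets}

We begin with some terminology. Let $H$ act on a finite set $\Omega$. A subset is {\it rigid} if every element of $H$ that stabilizes it fixes it pointwise. A {\it nested sequence} of length $s$ and step $C$ is a sequence
$$\emptyset = X_0 \subsetneq X_1 \subsetneq \dots \subsetneq X_s \subseteq \Omega$$
such that for $1 \le j \le s$, we have $|X_j \setminus X_{j-1}| \le C$, and every element that stabilizes $X_j$ also stabilizes $X_{j-1}$. The latter condition is automatic if $j = 1$ or if $X_j$ is rigid.

Gluck \cite{Gl} and Seress \cite{Se} found subsets and partitions with trivial stabilizers for solvable permutation groups. We need control of a whole sequence of stabilizers, and our groups may involve full affine groups. We deal with these first.

\begin{lemma} \label{delete}
(1) Let $Q$ act regularly on a set, and let $Y$ be a subset that is not rigid. Then $Y \setminus \{y\}$ is rigid for some $y \in Y$.

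(2) Let $q$ be a prime, and let $Y \subseteq \mathbb F_q$ with $6 \le |Y| \le q-2$. Then $Y \setminus \{y\}$ is rigid under $\AGL_1(q)$ for some $y \in Y$.
\end{lemma}

\begin{proof}
(1) Let $m = |Y|$. Suppose that for each $y \in Y$, some $g_y \ne 1$ stabilizes $Y \setminus \{y\}$. Since $g_y$ moves $y$, we have $g_yY \cap Y = Y \setminus \{y\}$. Thus, the elements $g_y$ are distinct and do not stabilize $Y$. They contribute $m(m-1)$ to the sum $\sum_{g \in Q} |gY \cap Y| = m^2$, and the stabilizer of $Y$ contributes at least $2m$. This is a contradiction.

(2) Let $X = Y \setminus \{y\}$ and $m = |X|$. Put $\mu = m^{-1}\sum_{x \in X} x$ and $\sigma_k = \sum_{x \in X} (x - \mu)^k$. An affine map that stabilizes $X$ has the form $x \mapsto \mu + \alpha(x-\mu)$, and $\alpha^k \sigma_k = \sigma_k$. So $X$ is rigid if $\sigma_2\sigma_3 \ne 0$. Writing $P_k = \sum_{x \in Y} x^k - y^k$, we have
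$$m\sigma_2 = mP_2 - P_1^2 \quad {\rm and} \quad m^2\sigma_3 = m^2P_3 - 3mP_1P_2 + 2P_1^3.$$
These are polynomials in $y$ of degrees $2$ and $3$, with the nonzero leading coefficients $-(m+1)$ and $-(m+1)(m+2)$. Hence, at most five choices of $y$ fail.
\end{proof}

\begin{lemma} \label{affine}
There is a constant $a$ such that if $\Delta$ is an affine space over a prime field and $|\Delta| \ge a$, then $\AGL(\Delta)$ has a nested sequence on $\Delta$ of step $a^2$ and length at least $|\Delta|/(4a^2)$.
\end{lemma}

\begin{proof}
We take $a$ to be a large integer. Let the field be $\mathbb F_q$, fix subspaces $F_0 \subset F_1 \subset \dots \subset F_n = \Delta$ with $|F_k| = q^k$, and let $k_0$ be least with $q^{k_0} \ge a$. Form a random set $X$ by including each point of $\Delta$ independently with probability $1/2$.

Let $k_0 \le k < n$, and put $Y_k = X \cap (F_{k+1} \setminus F_k)$. The pointwise stabilizer $Q_k$ of $F_k$ in $\AGL(F_{k+1})$ acts regularly on $F_{k+1} \setminus F_k$. If $Y_k \ne \emptyset$, then by deleting points and using Lemma \ref{delete}(1), we obtain an increasing list of $Q_k$-rigid subsets of $Y_k$ that begins with a single point, grows by at most two points at a time, and ends with a set omitting at most one point of $Y_k$. We make this list depend only on $Y_k$.

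Consider a set $X^* = (X \cap F_k) \cup Y$, where $Y$ is on the list. If $X^*$ is not rigid under $\AGL(\Delta)$, then it is stabilized by some nonidentity $g \in \AGL(F_{k+1})$, because an affine bijection of the span of $X^*$ extends to $F_{k+1}$. By the choice of $Y$, we have $g \notin Q_k$.

Now fix $g \in \AGL(F_{k+1}) \setminus Q_k$. It moves at least half of the points of $F_k$, so there are at least $q^k/6$ disjoint pairs $\{x, gx\}$ with $x \in F_k$ and $gx \ne x$. Given $Y_k$, each pair has exactly one member in $X^*$ with probability $1/2$, independently of the other pairs. Thus, $g$ stabilizes $X^*$ with probability at most $2^{-q^k/6}$. Writing $u = q^k$, the number of choices of $g$ and $Y$ is at most $q^{(k+1)(k+3)} \le u^{8\log_2 u}$. The probability that some $X^*$, for some $k$, is not rigid is therefore at most
$$\sum_{u \ge a} u^{8 \log_2 u}\, 2^{-u/6},$$
which tends to $0$ as $a$ grows. Using Chebyshev's inequality as well, we may fix $X$ so that every $X^*$ is rigid, and so that $X$ contains between one third and two thirds of the points of each of $F_{k_0}$ and $\Delta$.

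If $k_0 \ge 2$, then $|F_{k_0}| < a^2$, and we begin our sequence with $X \cap F_{k_0}$. If $k_0 = 1$, we begin with increasing rigid subsets of $X \cap F_1$ of sizes $5, 6, \dots, |X \cap F_1| - 1$, which exist by Lemma \ref{delete}(2). In both cases, we continue with the sets $X^*$ in increasing order. This is a nested sequence of step $a^2$. Its last set has at least $|X| - 1 \ge |\Delta|/4$ points, and the bound on the length follows.
\end{proof}

The next lemma carries a nested sequence from a block to the whole set with little loss.

\begin{lemma} \label{blocks}
Suppose that $H$ acts on $\Omega$ and transitively permutes a partition $\Delta$ of $\Omega$, where $\Delta$ is an affine space on which $H$ acts by affine maps. If the stabilizer of a block has a nested sequence of length $s \ge 5$ and step $C$ on that block, then $H$ has a nested sequence on $\Omega$ of step $C$ and length at least $|\Delta|(s-4)$.
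\end{lemma}

\begin{proof}
Choose an origin and a basis $e_1, \dots, e_n$, and order $\Delta$ as
$$0,\ e_1,\ e_2,\ e_1+e_2,\ e_3,\ e_2+e_3,\ \dots,\ e_n,\ e_{n-1}+e_n,$$
followed by the remaining points. Define $\kappa(0) = 0$ and $\kappa(e_1) = 1$. For $i \ge 2$, let $\kappa(e_i) = 2$ and $\kappa(e_{i-1}+e_i) = 3$. Let $\kappa(\delta) = 4$ for the remaining points.

Translate the given sequence to a sequence $X^\delta_1, \dots, X^\delta_s$ in each block $\delta$. We fill the blocks in the above order, running through $X^\delta_1, \dots, X^\delta_{s - \kappa(\delta)}$ in the block $\delta$ before starting the next block. This takes at least $|\Delta|(s-4)$ steps.

At any stage, say that a block $\delta$ has {\it color} $s-u$ if it meets the current set in $X^\delta_u$, where $u \ge 1$. The color is determined by the size of the intersection, so an element $g$ that stabilizes the current set preserves colors. The finished blocks are colored by $\kappa$, and the block $\delta$ now being filled has color at least $\kappa(\delta)$. It suffices to prove that $g$ fixes $\delta$, for then $g$ stabilizes $X^\delta_u$ and $X^\delta_{u-1}$, and so it stabilizes the previous set.

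This is clear if $\delta$ is $0$ or $e_1$. Otherwise, $g$ fixes $0$ and $e_1$, and in particular, $g$ is linear. Suppose that $\delta = e_i$. The subspace $\langle e_1, \dots, e_{i-1} \rangle$ is spanned by the points of colors $1$ and $3$ if $\delta$ has color $2$, and by those of colors $1$ and $2$ if not. So $g$ stabilizes this subspace, and $\delta$ is the only colored point outside it. In the remaining cases, either $\delta$ is the only point of its color, or there is an $i$ such that $g$ permutes both $\{e_1, \dots, e_i\}$ and $\{e_1+e_2, \dots, e_{i-1}+e_i\}$, and $\delta \in \langle e_1, \dots, e_i\rangle$. In the latter event, $g$ induces an automorphism of the path $e_1, \dots, e_i$ that fixes an end. Hence, $g$ fixes $e_1, \dots, e_i$ and $\delta$.
\end{proof}

We come to the goal of this section.

\begin{theorem} \label{nested}
There is a constant $C_0$ such that if $H$ acts on $\Omega$ and has a transitive solvable normal subgroup, then $H$ has a nested sequence on $\Omega$ of step $C_0$ and length at least $|\Omega|/C_0$.
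\end{theorem}

\begin{proof}
The solvable normal subgroup has an $H$-invariant series with elementary abelian factors. Taking the orbits of a point under the terms of this series and deleting repetitions, we obtain blocks $\Omega_0 \subset \Omega_1 \subset \dots \subset \Omega_r = \Omega$ with $|\Omega_0| = 1$. Let $H_i$ be the stabilizer of $\Omega_i$, and let $\Delta_i$ be the set of translates of $\Omega_{i-1}$ in $\Omega_i$. The group induced by $H_i$ on $\Delta_i$ has a regular elementary abelian normal subgroup, so it consists of affine maps.

Let $a$ be as in Lemma \ref{affine}, and put $b = 64a^2$, $d = 81b$, and $C_0 = bd$. We may assume that $|\Omega| \ge d$, as otherwise one point will do. We claim that for some $j$, the group $H_j$ has a nested sequence on $\Omega_j$ of step $C_0$ whose length $s$ satisfies
\begin{equation} \label{surplus}
s - 8 \ge |\Omega_j|/C_0.
\end{equation}

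Let $i$ be least with $|\Omega_i| \ge d$. Suppose first that $|\Delta_j| \ge b$ for some $j \le i$. Apply Lemma \ref{affine} to $\Delta_j$, and replace each set of blocks by its union. Since $|\Omega_{j-1}| < d$, the step is at most $a^2d$. The length is $s \ge |\Delta_j|/(4a^2) \ge 16$, so $s - 8 \ge s/2 \ge |\Omega_j|/C_0$.

Otherwise, $|\Omega_i| < C_0$, and $9 \le |\Omega_k| < 9b$ for some $k < i$. Then $\Omega_i$ contains nine translates of $\Omega_k$. Choose subsets of sizes $1, \dots, 9$ in these translates, and add them one at a time. As the sizes differ, this sequence is nested, and (\ref{surplus}) holds with $j = i$. The claim is proved.

If $m \ge 2$, then $m(s-4) - 8 \ge m(s-8)$. Thus, Lemma \ref{blocks} carries the claim from $j$ to $j+1$, and so it holds for $j = r$.
\end{proof}

\section{Normal subgroups of class at most two} \label{class two}

We now turn to linear groups. This section and most of the next concern the following situation.

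\medskip
{\bf Hypothesis 1.} The group $H$ acts faithfully on a finite vector space $V \ne 0$ over a prime field, and $R$ is a solvable normal subgroup of $H$ that acts irreducibly on $V$. We write $h = h(H,V)$.

\medskip
If $B$ is normal in $H$, then Clifford's theorem shows that $V$ is the direct sum of its $B$-homogeneous components. They are permuted by $H$, and $R$ is transitive on them. If $B$ is a nontrivial $p$-group, then $p$ is not the characteristic of $V$.

We first bound the ranks of the abelian normal subgroups. The averaging of a basis in this proof is a standard device; it is used for the components of a module in \cite[Section 5]{Ch}, for example.

\begin{lemma} \label{rank}
Assume Hypothesis 1. If $A$ is an elementary abelian normal subgroup of $H$ of order $p^\rho$, then $\rho \le C_0^2h$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $A$-homogeneous components of $V$. For $X \subseteq \Omega$, let $A_X$ be the kernel of $A$ on the sum of the components in $X$, and write $|A:A_X| = p^{r(X)}$. Adding a point to $X$ increases $r(X)$ by at most $1$. An element of $A$ that fixes a nonzero vector of a component is trivial on that component.

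There is a set $Y$ with $|Y| = r(Y) = \rho$. By transitivity, $|Y \cap gX| \ge \rho|X|/|\Omega|$ for some $g \in H$, and so $r(X) = r(gX) \ge \rho|X|/|\Omega|$.

Let $X_1, \dots, X_s$ be given by Theorem \ref{nested}, so that $r(X_s) \ge \rho/C_0$. Choose a nonzero vector in each component, and let $v_j$ be the sum of those chosen in $X_j$. An element fixing $v_j$ stabilizes $X_j$. It then stabilizes $X_{j-1}$, and hence it fixes $v_{j-1}$. Thus, $\C_H(v_j) \le \C_H(v_{j-1})$. Also, $\C_A(v_j) = A_{X_j}$, and $r(X_j)$ takes at least $\rho/C_0^2$ distinct values for $j \ge 1$. Therefore, $h \ge \rho/C_0^2$.
\end{proof}

For the rest of this section, we fix some further notation.

\medskip
{\bf Hypothesis 2.} Assume Hypothesis 1, and let $B$ be a normal $p$-subgroup of $H$ of nilpotence class $2$. For an irreducible $B$-submodule $W$ of $V$, write $E = B/\C_B(W)$ and $Z = \Z(E)$.

\medskip
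Here $Z$ is cyclic, and commutation is a nondegenerate alternating pairing on $E/Z$. So $|E:Z| = p^{2n}$, and $n$ does not depend on $W$. A faithful absolutely irreducible character of $E$ has degree $p^n$ and vanishes off $Z$. It follows that the field $K = {\rm End}_E(W)$ is generated by $Z$, and that $\dim_K W = p^n$.

The next lemma rests on the familiar method of finding regular orbits by counting fixed vectors, as in \cite{MaW}.

\begin{lemma} \label{regular}
Assume Hypothesis 2. Let $S \le E$ with $S \cap Z = 1$, and let $U = \C_W(S)$. Then $|S| = p^{n-m}$ for some $m \ge 0$. If $m \ge 12$, then $U$ contains $2^m$ nonzero vectors $w$, lying in distinct $H$-orbits, such that $\C_E(w) = S$ and $\C_H(w) = \C_H(U)$.
\end{lemma}

\begin{proof}
The Brauer character of $W$ vanishes on $S \setminus \{1\}$, so $\dim_K U = p^n/|S|$. This gives the first statement, and $|U| = |K|^{p^m}$. Suppose that $m \ge 12$.

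Since $S' \le S \cap Z$, the group $S$ is abelian. Put $E_1 = \C_E(S)/S$. By the nondegeneracy of the pairing, the center of $E_1$ is $ZS/S$, and it has index $p^{2m}$. Hence, $E_1$ is faithful on $U$, and by its dimension, $U$ is absolutely irreducible over $K$.

Let $L$ be the group induced on $U$ by the normalizer of $S$ in $\N_H(W)$. Then $E_1 \lhd L$. An element of $\C_L(E_1)$ commutes with $Z$, so it is $K$-linear and thus a scalar. Since $p < |K|$, we have $|E_1| \le |K|^{2m+1}$, and $E_1$ is generated by $2m+1$ elements. Therefore,
$$2|L| \le 2|K|\,|{\rm Aut}(E_1)| \le |K|^{2+(2m+1)^2} \le |U|^{1/4}.$$

A noncentral element $x \in E_1$ is conjugate to $xz$ for a scalar $z \ne 1$, and the fixed spaces of $x$ and $xz$ meet trivially. So $|\C_U(x)| \le |U|^{1/2}$ whenever $1 \ne x \in E_1$. If $g \in L$ is not a scalar, then $[g,x] \ne 1$ for some $x \in E_1$. As $\C_U(g) \cap \C_U(g^x) \le \C_U([g,x])$, we get $|\C_U(g)| \le |U|^{3/4}$. Thus, at least half of the vectors of $U$ lie in regular $L$-orbits, and there are at least $|U|^{3/4} \ge 2^m$ such orbits.

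Let $w$ lie in a regular orbit, and let $x \in \C_E(w)$. Then $[x,S]$ consists of scalars that fix $w$, so $x \in \C_E(S)$. By regularity, $x \in S$. Hence, $\C_E(w) = S$. Now suppose that $g \in H$ carries $w$ to a vector of $U$ that also lies in a regular orbit. Both vectors generate $W$ as a $B$-module, and both have stabilizer $S$ in $E$. So $g$ normalizes $W$ and $S$, and induces an element of $L$. It follows that distinct regular $L$-orbits lie in distinct $H$-orbits, and that $\C_H(w) = \C_H(U)$.
\end{proof}

We also need a supply of subgroups to which Lemma \ref{regular} applies. As usual, $T^k$ is the subgroup generated by the $k$th powers in $T$.

\begin{lemma} \label{supply}
Assume Hypothesis 2. Let $T \le E$ with $|T'| = p^e > 1$, and write $|T:T^{p^{e+1}}| = p^t$. Then there is a subgroup $S \le T$ with $S \cap Z = 1$ and $|S| \ge p^{t/4-1}$.
\end{lemma}

\begin{proof}
The map $x \mapsto x^{p^{e+1}}$ is an endomorphism of $T$ with central image, also when $p = 2$. Its kernel $T_0$ has order $p^t$. The cyclic group $T'$ is generated by a commutator $[x,y]$, and $x^iy^j$ is central in $T$ only if $p^e$ divides $i$ and $j$. Thus, $p^t \ge |T:\Z(T)| \ge p^{2e}$.

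Let $Z_0 = T_0 \cap Z$, which contains $T'$. An irreducible character of $T_0$ lying over a faithful linear character of $Z_0$ has degree at most $p^{(t-e)/2}$. It is induced from a linear character $\lambda$ of a subgroup $T_1 \ge Z_0$. Let $S = \ker \lambda$. Then $S \cap Z = 1$ and $|T_1:S| \le p^{e+1}$, so $\log_p|S| \ge (t-e)/2 - 1 \ge t/4 - 1$.
\end{proof}

We now combine vectors from different components.

\begin{theorem} \label{abelian}
Assume Hypothesis 2, and let $m_0 = 12 + \lceil \log_2 h \rceil$. Then $B$ has an abelian subgroup of index at most $p^{2C_0^2m_0h}$.
\end{theorem}

\begin{proof}
Suppose first that $n < m_0$. By Lemma \ref{rank}, the abelian group $B'$ has rank at most $C_0^2h$. So it is faithful on a sum of at most $C_0^2h$ irreducible $B$-submodules. An element of $B$ whose image is central on each of these lies in $\Z(B)$. Thus, $|B:\Z(B)| \le p^{2nC_0^2h}$, as required.

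Now let $n \ge m_0$, and put $B_0 = B$. If $B_{i-1}$ has been defined and is nonabelian, let $p^{e_i}$ be the exponent of $B_{i-1}'$. Choose an irreducible $B$-submodule $W_i$ on which the image $T_i$ of $B_{i-1}$ has $|T_i'| = p^{e_i}$, and let $B_i = \C_{B_{i-1}}(W_i)$. We stop when $B_k$ is abelian. Since $B_{i-1}$ is trivial on $W_1, \dots, W_{i-1}$, the modules $W_i$ lie in distinct homogeneous components.

The subgroup $A = \Z(B_0)\Z(B_1) \cdots \Z(B_{k-1})B_k$ is abelian. Write $p^{t_i} = |T_i:T_i^{p^{e_i+1}}|$. As the $p^{e_i}$th powers in $B_{i-1}$ are central in $B_{i-1}$,
$$|B:A| \le \prod_{i=1}^k |B_{i-1}:\Z(B_{i-1})B_i| \le p^{t_1 + \dots + t_k}.$$

Apply Lemma \ref{supply} to $T_i$. The resulting subgroup has order at most $p^n$, so it has a subgroup of index at most $p^{m_0}$ and order at most $p^{n-m_0}$. Let $S_{i,1} > \dots > S_{i,u_i} = 1$ be a composition series of the latter. Then $u_i \ge 1$ and $u_i \ge t_i/4 - m_0$, and so $t_i \le 8m_0u_i$. It suffices to show that $u_1 + \dots + u_k \le h$.

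Order the pairs $(i,j)$ lexicographically. The subspaces
$$V_{i,j} = W_1 \oplus \dots \oplus W_{i-1} \oplus \C_{W_i}(S_{i,j})$$
increase, so the groups $\C_H(V_{i,j})$ decrease. By Lemma \ref{regular}, $\C_B(V_{i,j})$ is the preimage of $S_{i,j}$ in $B_{i-1}$. Since $S_{i,1}$ is abelian and $T_i$ is not, these preimages decrease strictly.

Suppose that there are more than $h$ pairs, and let $(i,j)$ be one of the first $h+1$. Then $i \le h+1 \le 2^{m_0}$. By Lemma \ref{regular}, used with $S = 1$ for $W_1, \dots, W_{i-1}$, we may choose a nonzero vector in each of the $i$ summands of $V_{i,j}$, so that these vectors lie in distinct $H$-orbits and each has the same centralizer as its summand. An element of $H$ fixing their sum permutes them, and hence fixes each of them. Thus, $\C_H(V_{i,j})$ is the stabilizer of a nonzero vector. We now have $h+1$ strictly decreasing stabilizers, which is a contradiction.
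\end{proof}

\section{Derived length} \label{derived}

Newman \cite{Ne} proved that there is a constant $c_0$ such that every solvable linear group of degree $n$, over any field, has derived length at most $5\log_9 n + c_0$. We need the same estimate for automorphisms of $p$-groups.

\begin{lemma} \label{newman}
If a solvable group $R$ acts faithfully on a group $Q$ of order $p^n > 1$, then $\dl(R) \le 5\log_9 n + c_0 + 3$.
\end{lemma}

\begin{proof}
We use induction on $n$. Take the part below $Q$ of a chief series of $Q \rtimes R$ through $Q$. For each of $\tau = n/4$, $n/2$, $3n/4$, keep the last term of order at most $p^\tau$ and the term above it. Together with $1$ and $Q$, these form an $R$-invariant normal series of $Q$ with at most seven factors, each of which is elementary abelian or has order at most $p^{n/4}$. Since $5\log_9 4 > 3$, Newman's theorem and induction show that $R$ induces on each factor a group of derived length at most $5\log_9 n + c_0$. The subgroup that centralizes all of the factors has nilpotence class at most $6$ by \cite[III.2.9]{Hu}, so its derived length is at most $3$.
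\end{proof}

Write $\pp = p$ if $p$ is odd, and $\pp = 4$ if $p = 2$. The argument for the next lemma is of a classical kind; compare \cite{Al} and \cite[III.12]{Hu}.

\begin{lemma} \label{central}
Let $P$ be a normal $p$-subgroup of a group $H$. Suppose that $P$ centralizes each of its $H$-invariant subgroups of class at most $2$ and exponent dividing $\pp$. Then $J = \{x \in P \mid x^\pp = 1\}$ is a central subgroup of $P$, and $|Q:Q^\pp| \le |J|^2$ for all $Q \le P$.
\end{lemma}

\begin{proof}
We start with an observation about any $p$-group $X$. Suppose that $x^p \in \Z(X)$ and $x \notin \Z_2(X)$. Choose $w$ as low as possible in the upper central series so that $u = [x,w]$ is not central. Then $u$ lies lower than $w$, so $[u,x]$ is central, and $[u,x]^p = [u,x^p] = 1$. Now
$$x^p = (x^w)^p = (xu)^p = x^pu^p[u,x]^{p(p-1)/2},$$
and hence $u^\pp = 1$. Thus, $X$ has a noncentral element $u$ with $u^\pp = 1$ that lies lower than $x$ in the upper central series.

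Suppose that $J$ has a noncentral element $x$, and choose it as low as possible. Replacing $x$ by $x^p$ if necessary, we may assume that $x^p$ is central. By the observation, $x \in \Z_2(P)$. The $H$-conjugates of $x$ then generate a group of class at most $2$ whose derived subgroup has exponent dividing $p$. The $\pp$th power map is an endomorphism of this group, so its exponent divides $\pp$. By hypothesis it is central, which is a contradiction. So $J \le \Z(P)$.

Next, suppose that $x^p = y^p$. The observation, applied in $X = \langle x,y \rangle$, gives $x \in \Z_2(X)$. Then $[x,y]$ is central in $X$ and has order dividing $p$, and so $xy^{-1} \in J$. Hence, the fibers of the $p$th power map have size at most $|J|$, and those of the $\pp$th power map have size at most $|J|^2$. The last statement follows.
\end{proof}

Recall that $Q$ is {\it powerfully embedded} in a $p$-group $P$ if $[Q,P] \le Q^\pp$. Shalev \cite[Lemma 3.1]{Sh} showed that if $Q_1$ and $Q_2$ are powerfully embedded in $P$, then
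\begin{equation} \label{shalev}
[Q_1^{p^i},Q_2^{p^j}] = [Q_1,Q_2]^{p^{i+j}} \quad \hbox{for all } i,j \ge 0.
\end{equation}
We also use the theorem of Chermak and Delgado \cite[Theorem 1.41]{Is}: a group with an abelian subgroup of index $k$ has a characteristic abelian subgroup of index at most $k^2$.

\begin{proof}[Proof of Theorem \ref{orbits}]
There is an irreducible $R$-submodule $W$ of $V$ such that $R/\C_R(W)$ has the same derived length as $R$. The stabilizer in $H$ of a nonzero vector of $W$ normalizes $W$. Replacing $V$ by $W$ and $H$ by $\N_H(W)/\C_H(W)$ therefore does not increase $h$, and we may assume Hypothesis 1.

By Lemma \ref{rank}, Theorem \ref{abelian}, and the Chermak--Delgado theorem, there is a positive integer $\nu$, at most an absolute constant times $h\log_2(2h)$, such that the following hold for every prime $p$ and every normal $p$-subgroup $B$ of $H$ of class at most $2$.
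\begin{enumerate}
\item[(a)] $B$ has a characteristic abelian subgroup of index at most $p^\nu$.
\item[(b)] If the exponent of $B$ divides $\pp$, then $|B|^2 \le p^\nu$.
\end{enumerate}
Let $D = R^{(j)}$, where $j = \lfloor 5\log_9 \nu + c_0 + 3 \rfloor$. By Lemma \ref{newman}, $D$ centralizes every $H$-invariant section of $H$ whose order divides $p^\nu$ for some prime $p$.

Let $P = {\bf O}_p(D)$. By (b), Lemma \ref{central} applies to $P$. Moreover, $|J|^2 \le p^\nu$, and $D$ centralizes $J$. A $p'$-automorphism of $P$ that fixes every element of order dividing $\pp$ is trivial \cite[IV.5.12]{Hu}, so $D/\C_D(P)$ is a $p$-group. This holds for all $p$. Hence, $\F(D)$ lies in the hypercenter of $D$, and $D/\C_D(\F(D))$ is nilpotent. Since $\C_D(\F(D)) \le \F(D)$, we see that $D$ is nilpotent. It remains to bound $\dl(P)$.

If $Q \le P$ is normal in $H$, then $|Q:Q^\pp| \le p^\nu$ by Lemma \ref{central}, so $D$ centralizes $Q/Q^\pp$. Thus, every such $Q$ is powerfully embedded in $P$, and we may use (\ref{shalev}) for all of them.

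Let $P = P_1 \ge P_2 \ge \cdots$ be the lower central series, and let $p^{e_k}$ be the exponent of $P_k'$. Fix $k$, and put $s = \lceil e_k/3 \rceil$ and $B = P_k^{p^s}$. Then $[B,B,B] = [P_k',P_k]^{p^{3s}} = 1$. Let $A$ be the subgroup of $B$ given by (a). Since $D$ centralizes $B/A$, we have
$$P_{k+1}^{p^s} = [B,P] \le A.$$
As $A$ is abelian, (\ref{shalev}) gives $e_{k+1} \le 2s \le (2e_k+4)/3$. That is,
$$e_{k+1} - 4 \le {\textstyle\frac23}(e_k - 4).$$
When $k = 1$, we also have $P^{p^{s+\nu}} \le A$. This yields $e_1 \le 2s + 2\nu$, and so $e_1 - 4 \le 6\nu$. It follows that $e_k \le 4$ for some $k \le 2 + \log_{3/2}(6\nu)$.

For this $k$, let $Q = P_k'$. Then $Q'' \le [Q^p,Q^p] \le Q^{p^2}$, and $Q^{p^2}$ is abelian by (\ref{shalev}). Hence, $\dl(P_k) \le 4$ and $\dl(P) \le \lceil \log_2 k \rceil + 4$. We conclude that
$$\dl(R) \le 5\log_9 \nu + \log_2\log_2(2\nu) + O(1).$$
Since $\nu = O(h\log_2(2h))$ and $5\log_9 2 + 1 < 3$, the theorem follows.
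\end{proof}

The passage from orbits to characters is by the usual theorems of Gasch\"utz.

\begin{proof}[Proof of the Main Theorem]
We may assume that $N$ is not nilpotent. Let $M = N \cap \Phi(G)$. Then $\F(N/M) = \F(N)/M$ by \cite[III.3.5]{Hu}, and $\cd{G/M \mid N/M} \subseteq \cd{G \mid N}$. So we may assume that $M = 1$.

Let $F = \F(N)$. Since $\Phi(F) \le M$, the group $F$ is abelian. By \cite[III.4.4]{Hu}, every normal subgroup of $G$ contained in $F$ is complemented in $G$. Thus, $G$ splits over $F$, and $F$ is completely reducible under $G$, and hence under $N$. Also, $\C_N(F) = F$. Therefore, Theorem \ref{orbits} applies with $H = G/F$, $R = N/F$, and $V = \Irr(F)$.

Because $G$ splits over $F$, each nonprincipal $\lambda \in V$ extends to its stabilizer in $G$. The extension induces an irreducible character of $G$ of degree $|H:\C_H(\lambda)|$ whose kernel does not contain $N$. Strictly decreasing stabilizers give a chain of such degrees, so $h(H,V) \le \ell(G \mid N)$.
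\end{proof}

\section{Examples} \label{last}

The first part of Theorem \ref{examples} uses well-known wreath products.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $W$ be the iterated wreath product of $d$ copies of $\AGL_2(3)$, acting on $9^d$ points. It has derived length $5d$; see \cite{Di}. Let $G = C_5 \wr W$. Then $\F(G)$ is the base group, and by It\^o's theorem, every degree of $G$ divides $|W| = 432^{(9^d-1)/8}$. Since $432 = 2^4 3^3$, we have $\ell(G) \le 1 + 7(9^d-1)/8 \le 9^d$.
\end{proof}

For the second part, we start with the familiar $p$-groups of maximal class that come from the Witt algebra. Their degrees form one long chain, and we break this chain by letting a cyclic group act.

We use the Lazard correspondence and the orbit method \cite{BS}. If $L$ is a Lie algebra over $\mathbb F_p$ of nilpotence class less than $p$, then $P = \exp L$ is a $p$-group with the same derived length as $L$. There is a bijection, compatible with automorphisms of $L$, between $\Irr(P)$ and the $P$-orbits on the dual space $L^*$. If the form $(x,y) \mapsto f([x,y])$ has rank $2a$, then the orbit of $f$ has size $p^{2a}$, and its character has degree $p^a$.

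\begin{proof}[Proof of Theorem \ref{examples}(2)]
We may assume that $d \ge 2$. Let $n = 2^d$, and choose a prime $p \equiv 1 \pmod{n!}$. Let $L$ have basis $x_1, \dots, x_n$ with $[x_i,x_j] = (j-i)x_{i+j}$, where $x_k = 0$ for $k > n$. The $j$th derived subalgebra is spanned by the $x_i$ with $i \ge 2^{j+1}-1$, so $P = \exp L$ has derived length at least $d$. Let $t \in T = \mathbb F_p^\times$ act by $x_i \mapsto t^ix_i$, and put $G = P \rtimes T$. We claim that
\begin{equation} \label{degrees}
\cd G = \{1\} \cup \left\{ p^a\,\frac{p-1}{s} \ \Big|\ 0 \le a < \frac n2,\ s \in \{a+1,\, 2a+1,\, 2a+2\} \right\}.
\end{equation}

Let $0 \ne f \in L^*$, let $w$ be the largest index with $f(x_w) \ne 0$, and put $a = \lfloor (w-1)/2 \rfloor$. We have $f([x_i,x_j]) = 0$ if $i+j > w$, and $f([x_i,x_j]) \ne 0$ if $i+j = w$ and $i \ne j$. The rank of the form is thus at least $2a$ and at most $w-1$. Being even, it equals $2a$.

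Composing $f$ with $\exp(\gamma\,{\rm ad}\,x_i)$ adds $\gamma(w-2i)f(x_w)$ to $f(x_{w-i})$, and does not change $f(x_j)$ for $j > w-i$. Doing this in turn for $i = 1, \dots, w-1$ with $i \ne w/2$, we find in the orbit of $f$ a functional that vanishes on all basis vectors other than $x_w$ and, when $w$ is even, $x_{w/2}$. Call such a functional {\it reduced}. For a given $w$, the number of orbits is $(p-1)p^{w-1-2a}$, and this is also the number of reduced functionals. So each orbit contains exactly one of them.

The group $T$ permutes the reduced functionals. The stabilizer of one has order $w/2$ if $w$ is even and the value at $x_{w/2}$ is nonzero, and it has order $w$ otherwise. As $T$ is cyclic, every character of $P$ extends to its stabilizer in $G$, and (\ref{degrees}) follows from the theorems of Clifford and Gallagher.

Suppose now that the degree given by $(a,s)$ properly divides the degree given by $(a',s')$. Then $a \le a'$ and $s'$ divides $s$. We cannot have $s = a+1$, since $a'+1 \le s' \le s$ would then force the pairs to be equal. On the other hand, we must have $s' = a'+1$. Indeed, if $s' < s$, then $s' \le s/2 \le a+1 \le a'+1$; and if $s' = s$, then $a' > a$ and $s' \le 2a+2 < 2a'+1$. So no degree is both a proper multiple of a degree larger than $1$ and a proper divisor of a degree. Hence, $\ell(G) \le 3$, and the chain $1$, $(p-1)/2$, $p-1$ shows that $\ell(G) = 3$.
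\end{proof}

\end{document}
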